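\documentclass[11pt,onecolumn,draftcls]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}

\newcommand{\df}{\stackrel{\mbox{\scriptsize def}}{=}}
\newcommand{\rk}{\mathrm{rk}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\col}{\mathrm{col}}
\newcommand{\row}{\mathrm{row}}
\newcommand{\inj}{\mathrm{inj}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\GF}{\mathrm{GF}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\A}{{\bf A}}
\newcommand{\B}{{\bf B}}

\begin{document}
\title{MacWilliams Identity for Codes with the Rank Metric over Finite Rings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Gadouleau and Yan wrote the MacWilliams identity for rank metric codes over a finite field as a functional transformation based on a noncommutative $q$-product. We give an identity over every finite Frobenius ring in which the transformation is an ordinary linear substitution of commuting variables. Over a finite chain ring, each codeword contributes an explicit product of linear forms, and one formula covers rectangular, alternating, and Hermitian matrices. Our enumerators record the module type of a codeword, and not only its rank. Some such refinement is unavoidable: we prove that the rank distribution of a linear code over a finite ring determines that of its dual, for all matrix sizes, if and only if the ring is a field.
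\end{abstract}

\section{Introduction}\label{sec:introduction}
For the Hamming metric, the MacWilliams identity \cite{macwilliams_77} obtains the weight enumerator of the dual of a code from that of the code by a linear change of variables. Much of its usefulness comes from this simple form, which survives when the alphabet is a finite Frobenius ring instead of a field \cite{wood_99}.

The first MacWilliams identity for the rank metric is due to Delsarte \cite{delsarte_78}, and an elementary treatment was given by Ravagnani \cite{ravagnani_16}. Gadouleau and Yan \cite[Theorem~1]{gadouleau_07} expressed the identity as a functional transformation. Their formula resembles the one for the Hamming metric, but the substituted forms are multiplied by a noncommutative $q$-product that also shifts the number of rows. This approach was extended to alternating matrices in \cite{friedlander_22}, to Hermitian matrices in \cite{friedlander_23}, and to all Krawtchouk association schemes in \cite{friedlander_24}. The matrices in these works have entries in a field.

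Rank metric codes over finite principal ideal rings were developed by Kamche and Mouaha \cite{kamche_19}. For chain rings, Blanco-Chac\'on, Boix, Greferath, and Hieta-aho \cite{blanco_24} related the binomial moments of dual codes, taken over free submodules. Xu, Kan, and Han \cite{xu_25} showed that over a Frobenius ring the distribution of the isomorphism types of the column modules satisfies a MacWilliams relation, with coefficients given by M\"obius sums. They also showed that over a chain ring which is not a field, the partition by rank is not an association scheme, and its dual is the partition by type. For rectangular matrices over commutative chain rings, Kawamura \cite{kawamura_17} had expressed the eigenvalues of the partition by type as multivariate affine $q$-Krawtchouk polynomials; see also Watanabe \cite{watanabe_26} for Galois rings of length two. To our knowledge, no identity in the form of a substitution has been given for the rank metric over rings.

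In this paper we give such an identity, and we determine the rings over which the rank alone suffices. Our results compare with the earlier ones as follows.
\begin{itemize}
\item Over a chain ring of length $s$, our main result (Theorem~\ref{th:chain}) reads
$$
\bar W_{\C^\perp}(e_0,\ldots,e_s)=\frac{1}{|\C|}\,\bar W_\C(e_s,Te_{s-1},\ldots,T^se_0),
$$
where $T$ is an explicit constant. The variables commute and no $q$-product is needed. In exchange, a codeword is weighted by a fixed product of linear forms instead of a monomial.

\item The same identity holds for rectangular, alternating, and Hermitian matrices, and for all additive codes. For $s=1$ it is equivalent to the identities of \cite{gadouleau_07,friedlander_22,friedlander_23}. It comes with a product formula for the coefficients (Corollary~\ref{cor:krawtchouk}). In view of \cite{kawamura_17,watanabe_26}, we do not claim the rectangular case of that formula as new.

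\item For rectangular matrices, a substitution identity holds over every finite Frobenius ring, commutative or not (Theorem~\ref{th:frobenius}). This is the easy part of the paper: it recasts the relation of \cite{xu_25}, and its weight function is a sum rather than a product.

\item Over a finite ring which is not a field, the rank distributions of dual codes satisfy no linear MacWilliams identity for any $m\times n$ matrices with $m,n\ge2$. For large $m$ and $n$, the first distribution does not even determine the second (Theorem~\ref{th:fields}). The first statement was known for chain rings \cite{xu_25}.
\end{itemize}

We use the matrix form of rank metric codes. The vector form of \cite{gadouleau_07} is recovered by expanding a code over $\GF(q^m)$ in a basis over $\GF(q)$, and its dual in the trace-dual basis \cite{ravagnani_16}. Symmetric matrices, whose orbits are not determined by the type, are not treated here.

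Section~\ref{sec:preliminaries} fixes the setting. The MacWilliams identities are proved in Section~\ref{sec:identity}, and Section~\ref{sec:rank} deals with the rank distribution alone. Three counting lemmas are proved in the Appendix.

\section{Preliminaries}\label{sec:preliminaries}
\subsection{Rank metric, dual codes, and types}\label{sec:rank_metric}
Let $R$ be a finite ring with $1\neq0$, with Jacobson radical $J$ and unit group $R^\times$. The \emph{rank} $\rk(\A)$ of $\A\in R^{m\times n}$ is the least $r$ such that $\A$ is the product of an $m\times r$ matrix and an $r\times n$ matrix. It is subadditive, so $\rk(\A-\A')$ is a metric. Over a chain ring it is the number of nonzero invariant factors, as in \cite{kamche_19,blanco_24,xu_25}.

A \emph{code} is an additive subgroup $\C\subseteq R^{m\times n}$. It is \emph{linear} if it is closed under right multiplication by scalars, and its dual is then
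$$
\C^\perp\df\{\B\in R^{n\times m}:\tr(\B\A)=0\mbox{ for all }\A\in\C\}.
$$
The columns of $\A$ generate a right submodule $\col(\A)$ of $R^m$, and the rows of $\B$ generate a left submodule $\row(\B)$ of $R^m$. The isomorphism classes of these modules are the \emph{types} of $\A$ and $\B$. For a right submodule $M\subseteq R^m$, let $M^\perp$ be the left submodule of all ${\bf v}$ with ${\bf v}\cdot{\bf u}=0$ for every ${\bf u}\in M$.

The ring $R$ is \emph{Frobenius} if it has a \emph{generating character}, that is, an additive character $\chi$ whose kernel contains no nonzero one-sided ideal. This holds if and only if the right socle of $R$ is isomorphic to $R/J$ \cite{honold_01}. In that case $R$ is self-injective, the map $M\mapsto M^\perp$ is a bijection whose inverse is again the annihilator, and $|M||M^\perp|=|R|^m$ \cite{wood_99}. Over a Frobenius ring we define the dual of an arbitrary code by the condition $\chi(\tr(\B\A))=1$. The two definitions agree for linear codes.

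\begin{lemma}\label{lemma:extension}
Let $R$ be Frobenius and let $U$ be a submodule of $R^m$. Every injective homomorphism $\phi:U\to R^m$ extends to an automorphism of $R^m$.
\end{lemma}

\begin{proof}
This is standard. Write $R^m=E\oplus P=E'\oplus P'$, where $E$ and $E'$ are injective hulls of $U$ and $\phi(U)$. Then $\phi$ extends to an isomorphism $E\to E'$, and $P\cong P'$ by the Krull--Schmidt theorem.
\end{proof}

Since $\rk(\A)$ is the least number of generators of a submodule containing $\col(\A)$, the type of a matrix over a Frobenius ring determines its rank.

\subsection{Matrices over chain rings}\label{sec:chain}
A \emph{chain ring} of length $s$ has the one-sided ideals $\pi^jR=R\pi^j$, $0\le j\le s$, and no others; see \cite{honold_00}. Let $\GF(q)$ be its residue field. It is Frobenius, and $\chi$ is generating exactly when it is nontrivial on $\pi^{s-1}R$. We write $\Lambda$ for the set of integer sequences $\lambda$ with $s\ge\lambda_1\ge\cdots\ge\lambda_n\ge0$, and identify $\lambda$ with the type of the module $\bigoplus_iR/\pi^{\lambda_i}R$. Up to an automorphism of $R^m$, every submodule of $R^m$ has the form $\bigoplus_i\pi^{s-\rho_i}R$.

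We consider three families of matrices, each with a nondegenerate pairing, a block ${\bf H}$, and two parameters $b$ and $T$.
\begin{center}
\begin{tabular}{llcccc}
\hline
Family & Size & $\langle\B,\A\rangle$ & ${\bf H}$ & $b$ & $T$\\
\hline
Rectangular & $m\times n$, $m\ge n$ & $\tr(\B\A)$ & $(1)$ & $q$ & $q^m$\\
Alternating & $N\times N$, $n=\lfloor N/2\rfloor$ & $\sum_{i<j}\B_{ij}\A_{ij}$ & $\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$ & $q^2$ & $q^{2N-2n-1}$\\
Hermitian & $n\times n$ & $\tr(\B\A)$ & $(1)$ & $-q$ & $-(-q)^n$\\
\hline
\end{tabular}
\end{center}
In the last two families $R$ is commutative, and $\B$ lies in the same space as $\A$. Alternating matrices are skew-symmetric with zero diagonal. Hermitian matrices have entries in the unramified quadratic extension $S$ of $R$, for which the trace $S\to R$ and the norm $S^\times\to R^\times$ are onto. A code is an additive subgroup, and its dual is defined by $\chi(\langle\B,\A\rangle)=1$.

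Every matrix can be brought to the normal form
$$
\pi^{s-\lambda_1}{\bf H}\oplus\cdots\oplus\pi^{s-\lambda_n}{\bf H},\qquad\lambda\in\Lambda,
$$
padded with zeros, by equivalence in the first family and by congruence in the others. Indeed, after the largest possible power of $\pi$ is factored out, a block ${\bf H}$ splits off, and one proceeds by induction. We call $\lambda$ the type of the matrix. It is the type of the column module, whose parts are doubled in the alternating case, so it is unchanged by all invertible row and column operations. For commutative $R$, an equivalence or congruence applied to $\A$ passes through the pairing to one applied to $\B$.

In each family, deleting the rows and columns of one block ${\bf H}$ replaces $(n,T)$ by $(n-1,T/b)$. Moreover $|T|>|b|^{n-1}$.

\subsection{Hadamard transform}\label{sec:hadamard}
For a polynomial-valued function $f$ on the space containing $\C^\perp$, let
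$$
\hat f(\A)\df\sum_\B\chi(\langle\B,\A\rangle)f(\B),
$$
where $\langle\B,\A\rangle=\tr(\B\A)$ for rectangular matrices over any Frobenius ring. The orthogonality of characters gives
\begin{equation}\label{eq:poisson}
\sum_{\B\in\C^\perp}f(\B)=\frac1{|\C|}\sum_{\A\in\C}\hat f(\A).
\end{equation}

\subsection{Notations}\label{sec:notations}
We put $|\lambda|\df\sum_i\lambda_i$ and $x^\lambda\df\prod_{i=1}^nx_{\lambda_i}$. The number of injective homomorphisms $U\to M$ is denoted by $\inj(U,M)$, and ${n\brack k}$ is the Gaussian polynomial in base $b$. Let
\begin{equation}\label{eq:F}
F_n(x,y;T)\df\sum_{k=0}^n{n\brack k}\prod_{l=0}^{k-1}(T-b^l)\;x^{n-k}y^k.
\end{equation}
For $s=1$, each of the three families consists of $T^n$ matrices, and the number of those whose type has $k$ nonzero parts is the coefficient of $x^{n-k}y^k$ in $F_n$ \cite[Section~9.5]{brouwer_89}. The uniform use of $b$ and $T$ over fields follows \cite{friedlander_24}.

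\section{MacWilliams identity over finite rings}\label{sec:identity}
\subsection{Frobenius rings}\label{sec:frobenius}
Throughout this subsection $R$ is Frobenius. For a right submodule $M$ and a left submodule $L$ of $R^m$, let $1_M(\A)$ and $1_L(\B)$ be the indicator functions of the conditions $\col(\A)\subseteq M$ and $\row(\B)\subseteq L$. We also define
$$
f_M(\A)\df\frac{\inj(\col(\A),M)}{\inj(\col(\A),R^m)},\qquad
f_L(\B)\df\frac{\inj(\row(\B),L)}{\inj(\row(\B),R^m)}.
$$

\begin{proposition}\label{prop:average}
If $L=M^\perp$, then $\hat 1_L=|L|^n1_M$ and $\hat f_L=|L|^nf_M$.
\end{proposition}

\begin{proof}
The sum $\hat1_L(\A)$ is the product, over the columns ${\bf a}$ of $\A$, of $\sum_{{\bf v}\in L}\chi({\bf v}\cdot{\bf a})$. This factor equals $|L|$ if the left ideal $L\cdot{\bf a}$ is zero, that is, if ${\bf a}\in M$. It vanishes otherwise. This proves the first identity.

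By Lemma~\ref{lemma:extension}, $\mathrm{GL}_m(R)$ acts transitively on the injections of a given submodule into $R^m$. Hence $f_M$ is the average of $1_{gM}$, and $f_L$ is the average of $1_{Lg^{-1}}$, over $g\in\mathrm{GL}_m(R)$. Since $(gM)^\perp=Lg^{-1}$, the second identity follows from the first.
\end{proof}

The first identity underlies the duality between shortened codes used in \cite{ravagnani_16,blanco_24,xu_25}. We turn it into a substitution as follows.

A \emph{pair} $\xi=(M,P)$ consists of a finite projective right or left module $P$ and a submodule $M$. We set $|\xi|\df|M|$. The dual pair $\xi^\perp$ consists of the annihilator of $M$ in $\Hom(P,R)$ and the module $\Hom(P,R)$. Duality is an involution and respects direct sums. By the Krull--Schmidt theorem, every pair is uniquely a direct sum of indecomposable pairs. We take one variable $z_\xi$ for each isomorphism class of indecomposable pairs, and let $z^M$ be the product of the variables of the summands of $(M,R^m)$. Define
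$$
W_\C(z)\df\sum_{\A\in\C}\ \sum_{M\supseteq\col(\A)}z^M,\qquad
W_{\C^\perp}(z)\df\sum_{\B\in\C^\perp}\ \sum_{L\supseteq\row(\B)}z^L.
$$

\begin{theorem}\label{th:frobenius}
Let $\C\subseteq R^{m\times n}$ be a code over a finite Frobenius ring. The polynomial $W_\C$ and the type distribution of $\C$ determine each other, and likewise for $\C^\perp$. The polynomial $|\C|\,W_{\C^\perp}$ is obtained from $W_\C$ by the substitution
$$
z_\xi\longmapsto|\xi^\perp|^n\,z_{\xi^\perp}.
$$
\end{theorem}

\begin{proof}
By Lemma~\ref{lemma:extension}, $z^M=z^{M'}$ if and only if $M\cong M'$, and the contribution of $\A$ depends only on its type. This contribution is $z^{\col(\A)}$ plus monomials of larger modules. The contributions of distinct types are therefore linearly independent, which proves the first claim.

By~(\ref{eq:poisson}) and Proposition~\ref{prop:average},
$$
|\C|\,W_{\C^\perp}(z)=\sum_M|M^\perp|^nz^{M^\perp}\sum_{\A\in\C}1_M(\A).
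$$
The substitution takes $z^M$ to $|M^\perp|^nz^{M^\perp}$, which completes the proof.
\end{proof}

\subsection{The weight function over a chain ring}\label{sec:weight}
For the remainder of this section $R$ is a chain ring. The second identity of Proposition~\ref{prop:average} then leads to an enumerator in closed form.

\begin{definition}\label{def:weight}
Let $e=(e_0,\ldots,e_s)$ be commuting variables, and put $e_{-1}\df0$. For $\lambda\in\Lambda$, let
$$
\Phi_\lambda(e)\df\prod_{i=1}^n\left(e_{\lambda_i}-b^{i-1}e_{\lambda_i-1}\right),\qquad
f_\lambda(e)\df\frac{\Phi_\lambda(e)}{\Phi_\lambda(1,T,\ldots,T^s)}.
$$
If $\C$ has $A_\lambda$ codewords of type $\lambda$, its \emph{type enumerator} is $\bar W_\C(e)\df\sum_\lambda A_\lambda f_\lambda(e)$. We also write $e^*\df(e_s,Te_{s-1},\ldots,T^se_0)$.
\end{definition}

The denominator is nonzero because $|T|>|b|^{n-1}$. The polynomial $\Phi_\lambda$ is $e^\lambda$ plus multiples of monomials $e^\nu$ with $|\nu|<|\lambda|$. Thus the $f_\lambda$ form a basis of the homogeneous polynomials of degree $n$, and $\bar W_\C$ determines all the $A_\lambda$.

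For a finite module $M$, let $e_j(M)$ be the number of its elements annihilated by $\pi^j$, and let $e(M)\df(e_0(M),\ldots,e_s(M))$. The next count is classical for abelian $p$-groups; see \cite{butler_94}.

\begin{lemma}\label{lemma:inj}
If $U$ has type $\lambda$ and $b=q$, then $\inj(U,M)=\Phi_\lambda(e(M))$.
\end{lemma}

\begin{proof}
We argue for right modules. A homomorphism $U\to M$ is a choice of $u_1,\ldots,u_n\in M$ with $u_i\pi^{\lambda_i}=0$. It is injective if and only if the socle elements $u_i\pi^{\lambda_i-1}$, for $\lambda_i>0$, are linearly independent over $\GF(q)$.

Suppose that $u_1,\ldots,u_{i-1}$ have been chosen in this way, and that $\lambda_i>0$. There are $e_{\lambda_i}(M)$ candidates for $u_i$, and on them the additive map $u\mapsto u\pi^{\lambda_i-1}$ has a kernel of size $e_{\lambda_i-1}(M)$. Its image is the subspace of the socle lying in $M\pi^{\lambda_i-1}$. Since $\lambda$ is nonincreasing, this subspace contains the $i-1$ socle elements already chosen. Exactly $q^{i-1}e_{\lambda_i-1}(M)$ candidates are thus excluded. A part $\lambda_i=0$ contributes the factor $e_0(M)=1$.
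\end{proof}

\begin{proposition}\label{prop:rectangular}
In the rectangular family, let $\A$ have type $\lambda$, and denote the type of $\B$ by $\mu(\B)$. Then
\begin{equation}\label{eq:pointwise}
\sum_\B\chi(\langle\B,\A\rangle)f_{\mu(\B)}(e)=f_\lambda(e^*).
\end{equation}
\end{proposition}

\begin{proof}
Let $L=M^\perp$. Since $e(R^m)=(1,T,\ldots,T^s)$, Lemma~\ref{lemma:inj} gives $f_M(\A)=f_\lambda(e(M))$ and $f_L(\B)=f_{\mu(\B)}(e(L))$. If $M$ has type $(\rho_1,\ldots,\rho_m)$, then the type of $L$ has the parts $s-\rho_i$. From
$$
(s-\rho_i)+\min\{j,\rho_i\}=j+\min\{s-j,s-\rho_i\}
$$
we obtain $|L|\,e_j(M)=T^je_{s-j}(L)$. As $f_\lambda$ is homogeneous of degree $n$, the identity $\hat f_L(\A)=|L|^nf_M(\A)$ says that~(\ref{eq:pointwise}) holds at the point $e=e(L)$, for every left submodule $L$ of $R^m$.

Write the difference of the two sides of~(\ref{eq:pointwise}) as $\sum_\nu c_\nu f_\nu$, and suppose it is nonzero. Choose $\nu$ with $c_\nu\ne0$ and $|\nu|$ minimal. Since $n\le m$, there is a submodule $L$ of type $\nu$. By Lemma~\ref{lemma:inj}, $f_\nu(e(L))\neq0$, while $f_{\nu'}(e(L))=0$ for all $\nu'\ne\nu$ with $|\nu'|\ge|\nu|$. The difference is then nonzero at $e(L)$, a contradiction.
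\end{proof}

\subsection{Two recurrences}\label{sec:recurrences}
The proof above has no direct analogue for alternating or Hermitian matrices. We show instead that the character sums of the three families obey the same recurrences. Let $R$ be commutative, let $\A$ have type $\lambda$, and define
$$
G_\lambda(x_0,\ldots,x_s;T)\df\sum_\B\chi(\langle\B,\A\rangle)\,x^{\mu(\B)}=\sum_{\mu\in\Lambda}K_\mu(\lambda)\,x^\mu.
$$
By Section~\ref{sec:chain}, this depends only on the type of $\A$. We set $G_\lambda=1$ if $n=0$, and $G_\lambda=x_0^n$ if $s=0$.

\begin{lemma}\label{lemma:unit}
If $\lambda_1=s$ and $\lambda^-=(\lambda_2,\ldots,\lambda_n)$, then in each family
$$
G_\lambda(x_0,\ldots,x_s;T)=(x_0-x_1)\,G_{\lambda^-}(x_0,bx_1,\ldots,b^sx_s;T/b).
$$
\end{lemma}

For $s=1$ this is Delsarte's recurrence \cite{delsarte_76}. The proof is in Appendix~\ref{app:unit}.

\begin{lemma}\label{lemma:lift}
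If $\lambda_1<s$, then in each family $G_\lambda$ is obtained from the polynomial $G_\lambda$ of the ring $R/\pi^{s-1}R$ as follows. Each monomial $x^\nu$, where $\nu$ has $r$ nonzero parts, is replaced by
$$
T^rb^{r(n-r)}\,x_{\nu_1+1}\cdots x_{\nu_r+1}\,F_{n-r}(x_0,x_1;Tb^{-r}).
$$
\end{lemma}

The proof is in Appendix~\ref{app:lift}.

\subsection{MacWilliams identity over a chain ring}\label{sec:theorem}
\begin{theorem}\label{th:chain}
Let $\C$ be a code of rectangular, alternating, or Hermitian matrices over a finite chain ring of length $s$. Then
\begin{equation}\label{eq:main}
\bar W_{\C^\perp}(e_0,e_1,\ldots,e_s)=\frac1{|\C|}\,\bar W_\C(e_s,Te_{s-1},\ldots,T^se_0).
\end{equation}
\end{theorem}

\begin{proof}
By~(\ref{eq:poisson}), it is enough to prove~(\ref{eq:pointwise}) in each family. Proposition~\ref{prop:rectangular} settles the rectangular family, so we may assume that $R$ is commutative.

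Lemmas~\ref{lemma:unit} and~\ref{lemma:lift} determine $G_\lambda$ by induction on $n+s$, and they involve the ring and the family only through $s$, $b$, and $T$. Hence, for fixed $n$, $s$, $\lambda$, and $\mu$, the number $K_\mu(\lambda)$ is the value of a single element of $\mathbb{Z}[b,b^{-1},T]$. In these terms,~(\ref{eq:pointwise}) reads
\begin{equation}\label{eq:universal}
\sum_{\mu\in\Lambda}K_\mu(\lambda)f_\mu(e)=f_\lambda(e^*).
\end{equation}
After multiplication by powers of $b$, $T$, and the factors $T-b^l$ with $0\le l<n$, each coefficient of~(\ref{eq:universal}) becomes a polynomial equation in $b$ and $T$. By Proposition~\ref{prop:rectangular} for $R=\mathbb{Z}/p^s\mathbb{Z}$, it holds at $(b,T)=(p,p^m)$ for all primes $p$ and all $m\ge n$. It therefore holds identically. None of the multipliers vanishes in the alternating or the Hermitian family, so~(\ref{eq:universal}) holds there as well.
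\end{proof}

For $s=1$, put $e_0=x$ and $e_1=x+(T-1)y$. A codeword whose type has $k$ nonzero parts then has the weight function
$$
x^{n-k}\prod_{l=0}^{k-1}\frac{(T-1)y-(b^l-1)x}{T-b^l},
$$
and~(\ref{eq:main}) is the substitution $(x,y)\mapsto(x+(T-1)y,\,x-y)$ of the Hamming metric. At $b=1$ the weight function is the usual monomial $x^{n-k}y^k$. For a product of chain rings, such as any residue ring of $\mathbb{Z}$, the Hadamard transform factors, and~(\ref{eq:main}) holds with one set of variables for each factor.

As an example, let $\C$ consist of the four scalar $2\times2$ matrices over $\mathbb{Z}/4\mathbb{Z}$, so that $b=2$, $T=4$, and
$$
\bar W_\C=e_0^2+\tfrac16(e_1-e_0)(e_1-2e_0)+\tfrac1{48}(e_2-e_1)(e_2-2e_1).
$$
Substituting $(e_2,4e_1,16e_0)$ and dividing by $4$ gives
$$
f_{00}+3f_{10}+4f_{11}+12f_{20}+12f_{21}+32f_{22},
$$
the type enumerator of the $64$ matrices of trace zero.

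The identity can also be written coefficient by coefficient. For $0\le i\le n$, define
\begin{equation}\label{eq:P}
\sum_{k=0}^nP_k(i;T,n)\,x^{n-k}y^k\df F_{n-i}(x,b^iy;Tb^{-i})\prod_{l=0}^{i-1}(x-b^ly),
\end{equation}
and let $P_k(i;T,n)=0$ unless $0\le i,k\le n$.

\begin{corollary}\label{cor:krawtchouk}
In each family, the number of codewords of type $\mu$ in $\C^\perp$ is $|\C|^{-1}\sum_\lambda A_\lambda K_\mu(\lambda)$, where
\begin{equation}\label{eq:K}
K_\mu(\lambda)=\prod_{j=1}^s(Tb^{n_j})^{r_j}\,P_{k_j}(i_j;Tb^{n_j-n},n_j).
\end{equation}
Here $i_j$ is the number of parts of $\lambda$ equal to $s+1-j$. The numbers of parts of $\mu$ equal to $j$ and greater than $j$ are $k_j$ and $r_j$, and $n_j\df n-r_j-(i_1+\cdots+i_{j-1})$.
\end{corollary}

\begin{proof}
The first claim follows from~(\ref{eq:main}) and~(\ref{eq:universal}), also for noncommutative $R$, because the $f_\mu$ form a basis. We prove~(\ref{eq:K}) by induction on $s$, the case $s=0$ being trivial.

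Put $i=i_1$ and $r=r_1$. Let $\tilde\lambda$ be $\lambda$ without its parts equal to $s$, and let $\nu=(\mu_1-1,\ldots,\mu_r-1,0,\ldots,0)$. Apply Lemma~\ref{lemma:unit} $i$ times and then Lemma~\ref{lemma:lift}. If $r>n-i$, both sides of~(\ref{eq:K}) vanish. Otherwise, collecting the factors in $x_0$ and $x_1$ by~(\ref{eq:P}), we obtain
$$
K_\mu(\lambda)=(Tb^{-i})^r\,b^{r(n-i-r)}\,b^{i(|\nu|+r)}\,P_{k_1}(i;Tb^{-r},n-r)\,K_\nu(\tilde\lambda),
$$
where the last factor has the parameters $s-1$, $n-i$, and $Tb^{-i}$. By induction, that factor is $b^{-i(r_2+\cdots+r_s)}$ times the terms $j\ge2$ of~(\ref{eq:K}). Since $|\nu|=r_1+\cdots+r_s$, the powers of $b$ combine to $b^{r(n-r)}=b^{r_1n_1}$.
\end{proof}

For $s=1$ we get $K_\mu(\lambda)=P_{|\mu|}(|\lambda|;T,n)$, the generalized Krawtchouk polynomial of \cite{delsarte_76}. For $b=q$ and $T=q^m$, these are the coefficients of the $q$-product $(x-y)^{[i]}*[x+(q^m-1)y]^{[n-i]}$ with $i=|\lambda|$, by \cite[Proposition~3]{gadouleau_07}. Thus \cite[Theorem~1]{gadouleau_07} is the rectangular case of length one, after a transposition if $n>m$.

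\section{The rank distribution of the dual code}\label{sec:rank}
In this section $R$ is an arbitrary finite ring. We denote by $A_i$ and $B_j$ the rank distributions of a linear code $\C\subseteq R^{m\times n}$ and of its dual. We ask whether the $A_i$ suffice to compute the $B_j$. For additive weights on $R^n$, questions of this kind were studied by Wood \cite{wood_24}, and like him we examine the dual codewords of least weight.

\subsection{Matrices of rank one}\label{sec:rank_one}
We begin with a known criterion, which lets us reduce to Frobenius rings.

\begin{lemma}\label{lemma:size}
If $|I||I^\perp|=|R|$ for every right ideal $I$, then $R$ is Frobenius.
\end{lemma}

\begin{proof}
Let $E=R/I$ be a simple right module. Then $\Hom(E,R)\cong I^\perp$, so
$$
|\Hom(E,R)|=|E|=|\Hom(R/J,E)|=|\Hom(E,R/J)|.
$$
Hence $E$ has the same multiplicity in the right socle of $R$ as in $R/J$. These two semisimple modules are thus isomorphic, and \cite{honold_01} applies.
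\end{proof}

For $y\in R$, let $\omega(y)$ be the number of $\B\in R^{n\times m}$ with $\rk(\B)\le1$ and $\B_{11}=y$.

\begin{lemma}\label{lemma:omega}
If $R$ is not a field and $m,n\ge2$, then $\omega(y)>\omega(1)$ for some $y\ne0$.
\end{lemma}

The proof is in Appendix~\ref{app:omega}. The next lemma extracts a second invariant of $\C$ from $B_1$. Let
$$
Z(\C)\df\sum_{\A\in\C}|\col(\A)|^{-1}.
$$

\begin{lemma}\label{lemma:asymptotic}
Let $R$ be Frobenius, and let a fixed linear code $\C$ be padded with zeros to size $m\times n$. As $\min\{m,n\}\to\infty$,
$$
B_0+B_1=\frac{|R|^{m+n}}{|R^\times|}\left(\frac{Z(\C)}{|\C|}+o(1)\right).
$$
\end{lemma}

\begin{proof}
The matrices of rank at most one are the products ${\bf uv}$ of a column ${\bf u}\in R^n$ and a row ${\bf v}\in R^m$. All but $o(|R|^{m+n})$ pairs $({\bf u},{\bf v})$ satisfy $u_j=v_i=1$ for some $j$ and $i$. For such a pair, ${\bf uv}={\bf u}'{\bf v}'$ gives $u'_jv'_i=1$. Then $g=u'_j$ is a unit, ${\bf u}'={\bf u}g$, and ${\bf v}'=g^{-1}{\bf v}$. So ${\bf uv}$ has exactly $|R^\times|$ factorizations.

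Up to $o(|R|^{m+n})$, the quantity $|R^\times|(B_0+B_1)$ is therefore the number of pairs with ${\bf uv}\in\C^\perp$. This number is
$$
\frac1{|\C|}\sum_{\A\in\C}\sum_{{\bf u},{\bf v}}\chi(\tr({\bf uv}\A))
=\frac{|R|^n}{|\C|}\sum_{\A\in\C}|\col(\A)^\perp|
=\frac{|R|^{m+n}Z(\C)}{|\C|}.\qedhere
$$
\end{proof}

\subsection{Characterization of fields}\label{sec:fields}
Over a field, the $B_j$ are given by Delsarte's identity for all $m$ and $n$. No other finite ring has this property.

\begin{theorem}\label{th:fields}
Let $R$ be a finite ring which is not a field.
\begin{enumerate}
\item For any $m,n\ge2$, there are no constants $c_{ji}$ such that $B_j=|\C|^{-1}\sum_ic_{ji}A_i$ for all $j$ and all linear codes $\C\subseteq R^{m\times n}$.
\item For all sufficiently large $m$ and $n$, there are two linear codes in $R^{m\times n}$ with the same rank distribution whose duals have different rank distributions.
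\end{enumerate}
\end{theorem}

\begin{proof}
1) Suppose that the constants exist. For a right ideal $I$, let $\C$ consist of the matrices with $\A_{11}\in I$ and all other entries zero. Then $A_0=1$ and $A_1=|I|-1$, so each $|I|B_j$ is an affine function of $|I|$. The dual is defined by the condition $\B_{11}\in I^\perp$.

Summing over all $j$ shows that $|I||I^\perp|$ is an affine function of $|I|$. It equals $|R|$ for $I=0$ and for $I=R$, and hence for all $I$. By Lemma~\ref{lemma:size}, $R$ is Frobenius, and every left ideal $L$ has the form $I^\perp$.

Summing over $j\le1$ and dividing by $|I|=|R|/|L|$ shows that $\sum_{y\in L}\omega(y)$ is an affine function of $|L|$. Subtracting the case $L=0$, we find a constant $c$ with
\begin{equation}\label{eq:ideal_sum}
\sum_{y\in L,\ y\ne0}(\omega(y)-c)=0\qquad\mbox{for every left ideal }L.
\end{equation}
If $Ry=Ry'$, then $yr\mapsto y'r$ is a well-defined injection $yR\to R$, so $y'=gy$ for a unit $g$ by Lemma~\ref{lemma:extension}. Multiplying the first row of $\B$ by $g$ gives $\omega(y')=\omega(y)$. Applying~(\ref{eq:ideal_sum}) to $L=Ry$, we get $\omega(y)=c$ for all $y\neq0$ by induction on $|Ry|$. This contradicts Lemma~\ref{lemma:omega}.

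2) Write $R$ as the direct product of its components $R_p$, whose orders are powers of distinct primes $p$. Let $I$ be a nonzero right ideal of $R_p$, with $|I|=p^a$ and $|R_p|=p^d$. We define two codes supported on the first row. In $\C$ the first $d$ entries range over $I$, and in $\C'$ the first $a$ entries range over $R_p$. All other entries are zero. Both codes have $p^{ad}$ codewords, and all nonzero codewords have rank one.

The duals of $\C$ and $\C'$ have indices $(|R|/|I^\perp|)^d$ and $|I|^d$ in $R^{n\times m}$. We are done if these differ for some $p$ and $I$. Otherwise $|I||I^\perp|=|R|$ holds in each component, hence for all right ideals, and $R$ is Frobenius by Lemma~\ref{lemma:size}. By Lemma~\ref{lemma:asymptotic}, it now suffices to find two linear codes with the same rank distribution and different values of $Z$.

Suppose that some $R_p$ is not a field, and take $I$ of least size. Then $I\ne R_p$. Every nonzero codeword of $\C$ has a column module of size $|I|$. Every nonzero codeword of $\C'$ has one of size at least $|I|$, and some have one of size $|R_p|$. Thus $Z(\C')<Z(\C)$.

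It remains to treat the case where every $R_p$ is a field. Let $\GF(q_1)$ and $\GF(q_2)$ be two components, with $q_1<q_2$, and put $k=q_2$. For $q\in\{q_1,q_2\}$, regard the elements of $\GF(q^k)$ as $k\times k$ matrices over $\GF(q)$. For $0\le h<k$, choose $\GF(q)$-linear maps $\phi_1,\ldots,\phi_k$ of $\GF(q^k)$ to itself such that the kernels of the first $h$ are distinct lines and the others are bijective. The block diagonal code
$$
\mathcal{D}(q,h)\df\{\phi_1(v)\oplus\cdots\oplus\phi_k(v):v\in\GF(q^k)\}
$$
has $q^k$ codewords. Exactly $h(q-1)$ of them have rank $k^2-k$, and the other nonzero ones have rank $k^2$.

The rank over $R$ is the largest of the ranks in the components. Consider the codes
$$
\mathcal{D}(q_1,q_2-1)\times\mathcal{D}(q_2,0)\quad\mbox{and}\quad\mathcal{D}(q_1,0)\times\mathcal{D}(q_2,q_1-1),
$$
which are zero in any further component. They have the same size, each has $w=(q_1-1)(q_2-1)$ codewords of rank $k^2-k$, and their other nonzero codewords have rank $k^2$. Since $Z$ is multiplicative over the components, their values of $Z$ are $Z(\mathcal{D}(q_1,0))\,Z(\mathcal{D}(q_2,0))$ times
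$$
1+\frac{w(Q-1)}{Q^k+Q-1},
$$
with $Q=q_1^k$ and $Q=q_2^k$ respectively. These values differ, because $k\ge3$ and so $Q^k/(Q-1)$ is strictly increasing for $Q\ge2$.
\end{proof}

The restriction to large sizes in the second part cannot be dropped. Take $R=\GF(2)\times\GF(7)$ and $m=n=2$. Then $|\C|$ gives the dimensions of the two components of $\C$, and $A_0+A_1$ is the product of their numbers of singular matrices. These are the zeros of a hyperbolic quadratic form on a subspace. Their number is $q^3+q^2-q$ for the whole space $\GF(q)^{2\times2}$, and one of $1$, $q$, $2q-1$, $q^2$, $2q^2-q$ otherwise. For $q=2$ all these numbers are prime to $91$, while for $q=7$ the last five have no prime factors other than $7$ and $13$. So the $A_i$ determine the rank distributions of both components, and hence the $B_j$, although by the first part they do not do so linearly.

\appendix
In the first two proofs $R$ is a commutative chain ring. We use repeatedly that $\chi$ sums to zero over every coset of a nonzero ideal.

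\subsection{Proof of Lemma~\ref{lemma:unit}}\label{app:unit}
Take $\A={\bf H}\oplus\A'$, where $\A'$ has type $\lambda^-$, and write
$$
\B=\begin{pmatrix}\beta{\bf H}&{\bf U}\\{\bf V}&\B'\end{pmatrix},\qquad\beta\in R.
$$
Then $\langle\B,\A\rangle=\beta+\langle\B',\A'\rangle$. Fix $\B'$, of type $\mu$. It suffices to prove that
\begin{equation}\label{eq:border}
\sum_{{\bf U},{\bf V},\beta}\chi(\beta)\,x^{\mu(\B)}=(x_0-x_1)\,b^{|\mu|}x^\mu.
\end{equation}

Suppose first that a row ${\bf u}$ of ${\bf U}$ is not in $\row(\B')$. By the double annihilator property over $R$ or $S$, there is a column ${\bf z}$ with $\B'{\bf z}=0$ and ${\bf uz}\ne0$. Consider the column of $\B$ which contains the entry $\pm\beta$ of that row. Add to it the combination of the last columns with coefficients ${\bf z}a$, where $a$ is a scalar. In the alternating and Hermitian families, perform the matching row operation as well.

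The type of $\B$ and the blocks ${\bf U}$, ${\bf V}$, $\B'$ are unchanged. The element $\beta$ changes by $\pm{\bf uz}a$, or by the trace of ${\bf uz}a$ in the Hermitian family. Every element of $\pi^{s-1}R$ arises in this way, so the sum over $\beta$ vanishes. By symmetry, it also vanishes if a column of ${\bf V}$ is not in $\col(\B')$.

In the remaining terms, ${\bf U}={\bf Y}\B'$ and ${\bf V}=\B'{\bf Z}$. We may take ${\bf Y}={\bf Z}^{\mathsf T}$ in the alternating family and ${\bf Y}=\bar{\bf Z}^{\mathsf T}$ in the Hermitian family. Then ${\bf Y}\B'{\bf Z}=\gamma{\bf H}$ with $\gamma\in R$. Since this matrix equals both ${\bf UZ}$ and ${\bf YV}$, the element $\gamma$ depends only on ${\bf U}$ and ${\bf V}$. Block elimination turns $\B$ into $(\beta-\gamma){\bf H}\oplus\B'$, so the sum over $\beta$ is $\chi(\gamma)(x_0-x_1)x^\mu$.

To sum $\chi(\gamma)$ over ${\bf U}$ and ${\bf V}$, we may assume that $\B'$ is in normal form. The sum then factors over the blocks $\pi^{s-j}{\bf H}$ of $\B'$. In the three families, the factor is respectively
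$$
\sum_{y,z}\chi(\pi^{s-j}yz),\qquad
\sum_{z_1,\ldots,z_4}\chi\left(\pi^{s-j}(z_1z_4-z_2z_3)\right),\qquad
g_j\df\sum_z\chi(\pi^{s-j}z\bar z),
$$
where the variables range over $R/\pi^jR$ in the first two sums and over $S/\pi^jS$ in the third. The first two sums are $q^j$ and $q^{2j}$.

For the third, the norm maps the units of $S/\pi^jS$ onto those of $R/\pi^jR$ with fibres of size $(q+1)q^{j-1}$. The units thus contribute $-(q+1)$ if $j=1$, and $0$ if $j\ge2$. The nonunits contribute $1$ if $j=1$, and $q^2g_{j-2}$ if $j\ge2$. As $g_0=1$, we obtain $g_j=(-q)^j$. The factor is $b^j$ in all three families, which proves~(\ref{eq:border}). \qed

\subsection{Proof of Lemma~\ref{lemma:lift}}\label{app:lift}
For $s=1$ we have $\A={\bf 0}$, and the claim is the count~(\ref{eq:F}). Let $s\ge2$. Write $\A=\pi\A_0$, where $\A_0$ has type $\lambda$ modulo $\pi^{s-1}$. The map $y\mapsto\chi(\pi y)$ is a generating character of $R/\pi^{s-1}R$, and $\chi(\langle\B,\A\rangle)=\chi(\pi\langle\B,\A_0\rangle)$ depends only on $\B$ modulo $\pi^{s-1}$. It therefore suffices to sum $x^{\mu(\B)}$ over the lifts $\B$ of one matrix of type $\nu$ over $R/\pi^{s-1}R$.

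Invertible matrices lift, so we may assume that this matrix is in normal form. Its lifts are
$$
\B=\begin{pmatrix}{\bf D}&{\bf 0}\\{\bf 0}&{\bf 0}\end{pmatrix}+\pi^{s-1}\begin{pmatrix}{\bf Z}_{11}&{\bf Z}_{12}\\{\bf Z}_{21}&{\bf Z}_{22}\end{pmatrix},\qquad
{\bf D}=\bigoplus_{i=1}^r\pi^{s-1-\nu_i}{\bf H},
$$
where ${\bf Z}$ ranges over the $T^n$ matrices of the family over the residue field.

Every exponent in ${\bf D}$ is at most $s-2$. Hence the upper left block of $\B$ is ${\bf D}$ times an invertible matrix, and the upper right block is a right multiple of $\pi$ times the upper left block. Clearing the upper right block by column operations changes the lower right block by a multiple of $\pi^s=0$. The lower left block can then be cleared by row operations. So $\B$ has the type of ${\bf D}\oplus\pi^{s-1}{\bf Z}_{22}$.

The matrix ${\bf D}$ contributes $x_{\nu_1+1}\cdots x_{\nu_r+1}$. The block ${\bf Z}_{22}$ ranges over the family with parameters $n-r$ and $Tb^{-r}$, and contributes $F_{n-r}(x_0,x_1;Tb^{-r})$. Each value of ${\bf Z}_{22}$ occurs $T^n/(Tb^{-r})^{n-r}=T^rb^{r(n-r)}$ times. \qed

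\subsection{Proof of Lemma~\ref{lemma:omega}}\label{app:omega}
If $\B={\bf uv}$ and $u_1v_1=1$, then $v_1u_1=1$ because $R$ is finite, and so $\B_{ij}=\B_{i1}\B_{1j}$. The other entries of the first row and column are arbitrary. Thus $\omega(1)=|R|^{m+n-2}$.

The ring $R/J$ is a product of matrix rings over fields. Choose an element of it which has corank one in one factor and is invertible in the others. This element is zero only if $R/J$ is a field, and then $J\ne0$. So it has a lift $y\neq0$. By construction, $yR+J$ is a maximal right ideal and $Ry+J$ is a maximal left ideal.

Consider the matrices ${\bf uv}$ with $u_1=1$, $v_1=y$, and $v_2\notin yR+J$. Here $yR+v_2R=R$ by Nakayama's lemma, so ${\bf v}$ has a right inverse. The product ${\bf uv}$ thus determines ${\bf v}$, which is its first row, and also ${\bf u}$. Since $yR+J$ has index at least two, there are at least $\frac12|R|^{m+n-2}$ such matrices. In the same way, there are at least $\frac12|R|^{m+n-2}$ matrices ${\bf uv}$ with $u_1=y$, $v_1=1$, and $u_2\notin Ry+J$.

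The two sets are disjoint, since the $(2,1)$ entry lies in $Ry$ for the first and outside $Ry+J$ for the second. The matrix whose only nonzero entry is $\B_{11}=y$ belongs to neither. Hence $\omega(y)>|R|^{m+n-2}$. \qed

\end{document}
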